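\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\li}{\operatorname{li}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Oscillation of the remainder term in the prime number theorem along thin sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zero of the zeta function forces the remainder term of the prime number theorem to be large somewhere. We determine how thin a sequence $(x_n)$, fixed in advance, may be if the large values are to occur on it. For sequences with regular gaps the condition is
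$$
\sum_n \frac{1}{n\log x_n}=\infty .
$$
If the series diverges, a one-sided von Koch bound at the points $x_n$ implies the Riemann Hypothesis. Littlewood's $\Omega_\pm$ theorem for $\pi(x)-\li(x)$ also holds along $(x_n)$, unconditionally. In a Beurling system with integer remainder $O(x^\theta)$, every nonreal zero to the right of $(1+\theta)/2$ causes oscillation along $(x_n)$ with R\'ev\'esz's constant $\pi/2$.

If the series converges, the effect of a zero can be cancelled completely. We construct a Beurling system with integer remainder $O(x^{1/2+\ve})$ and a prescribed zero off the critical line, for which $\pi(x_n)=\li(x_n)+O(1)$. It has only $O(T^\ve)$ zeros to the right of that line up to height $T$.
\end{abstract}

\section{Introduction}

A system $\PP$ of Beurling primes is an unbounded sequence of real numbers $1<p_1\le p_2\le\dots$. Its integers are the formal products of these primes, and $\N(x)$ denotes the number of integers not exceeding $x$. The functions $\pi,\vartheta,\psi$ and $\zeta(s)=\prod_p(1-p^{-s})^{-1}$ are defined as for the rational primes. We study the remainder terms
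$$
\Delta(x):=\psi(x)-x,\qquad E(x):=\pi(x)-\li(x),\qquad\text{where}\quad \li(x):=\int_2^x\frac{dy}{\log y}.
$$

\begin{definition}
The system satisfies \emph{Axiom A} with exponent $\theta\in(0,1)$ if $\N(x)=\kappa x+O(x^\theta)$ for some $\kappa>0$.
\end{definition}

Under Axiom A the function $\zeta$ is analytic in $\Re s>\theta$ apart from a simple pole at $1$. Its zeros there are written $\rho=\beta+i\gamma$ and are counted with multiplicity. We put $\Theta:=\sup\beta$, and we write $N(b,T)$ for the number of zeros with $\beta>b$ and $|\gamma|\le T$. The rational primes satisfy Axiom A with every $\theta>0$.

Littlewood \cite{L37} asked for an explicit account of the oscillation that one given zero $\rho_0$ imposes on $\Delta$. The difficulty is that the other terms of $\sum x^\rho/\rho$ may interfere with the term of $\rho_0$. Tur\'an \cite{T50} gave the first answer by his power sum method. Pintz \cite{P80} reached the size $(1-\ve)x^{\beta_0}/|\rho_0|$, and R\'ev\'esz \cite{R88} raised the constant to $\pi/2-\ve$. In \cite{R23} R\'ev\'esz proved the same bound for nonreal zeros of all systems satisfying Axiom A, and showed that $\pi/2$ is optimal in that class. This settles the size of the oscillation. As to its location, these works find a large value in each interval $[Y,Y^C]$. Schlage-Puchta \cite{SP} shortened the interval to $[Y,Y^{1+\ve}]$ at a small cost in size.

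In these results the point $x$ is supplied by the proof. Here we fix a sequence
$$
16\le x_1<x_2<\dots,\qquad x_n\to\infty,
$$
beforehand, and ask whether the zeros must be visible on it. For example, does $E(10^n)=O(n10^{n/2})$ imply the Riemann Hypothesis (RH)? Must $\pi(x_n)>\li(x_n)$ hold for infinitely many $n$?

For the criterion for RH, monotonicity of $\pi$ handles gaps of size $O(\sqrt x)$. A one-sided sampling lemma for gaps $O(x^{1-\delta})$, and in particular for perfect powers, appears in connection with a criterion for RH in the recent preprint \cite[Lemma 2.7 and Corollary 2.8]{AC}. So the idea of testing RH on meshes of that density is not new. We know of no result for thinner sequences, and of no result showing where such tests must stop.

We show that there is an exact threshold, given by the condition
\begin{equation}\label{S}
\sum_{n=1}^\infty\frac1{n\log x_n}=\infty .
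\end{equation}
Some regularity is needed, since repeating each point many times with tiny shifts makes the series diverge without adding information. The positive results assume that
\begin{equation}\label{U}
x_{n+1}/x_n\le 1+n^{-c}\qquad\text{for some $c>0$ and all large $n$,}
\end{equation}
and the negative result assumes that
\begin{equation}\label{L}
x_{n+1}/x_n\ge 1+n^{-C}\qquad\text{for some $C>0$ and all large $n$.}
\end{equation}
The sequence $x_n=n^{(\log\log n)^r}$, $r\ge0$, satisfies both conditions, and it satisfies \eqref{S} exactly when $r\le1$.

Our first result concerns the rational primes.

\begin{theorem}\label{th:Riemann}
Let $\PP$ be the rational primes, and let $(x_n)$ satisfy \eqref{S} and \eqref{U}. Then $E(x_n)=\Omega_\pm(x_n^\alpha)$ for every $\alpha<\Theta$. In particular, either one of the inequalities $\pm E(x_n)\le x_n^{1/2+o(1)}$ implies RH. Moreover, for both signs we have, unconditionally,
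\begin{equation}\label{eq:Littlewood}
\limsup_{n\to\infty}\ \frac{\pm E(x_n)\log x_n}{\sqrt{x_n}\,\log\log\log x_n}\ \ge\ \frac12 .
\end{equation}
\end{theorem}

Inequality \eqref{eq:Littlewood} is Littlewood's theorem \cite{L14} restricted to the sequence. The first assertion uses only a weak density estimate:
\begin{equation}\label{D}
N(b,T)=O(T^a)\qquad\text{for some } a\in(0,1).
\end{equation}
For the rational primes Carlson's theorem gives \eqref{D} for each $b>1/2$. Under Axiom A, Broucke \cite{B} proved that $N(b,T)\ll T^{4(1-b)/(3-2b-\theta)}\log^9T$ for $b\ge(1+\theta)/2$. Hence \eqref{D} holds for each $b>(1+\theta)/2$.

\begin{theorem}\label{th:Beurling}
Let $\PP$ satisfy Axiom A, let $\rho_0$ be a nonreal zero with $\beta_0>\theta$, and let $(x_n)$ satisfy \eqref{U}. Assume one of the following.
\begin{itemize}
\item[(a)] Condition \eqref{S} holds, and \eqref{D} holds for some $b\in(\theta,\beta_0)$. The second requirement is automatic if $\beta_0>(1+\theta)/2$.
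\item[(b)] The series $\sum_n(n\log x_n\,\log\log\log x_n)^{-1}$ diverges.
\end{itemize}
Then
$$
\limsup_{n\to\infty}\frac{|\Delta(x_n)|}{x_n^{\beta_0}}\ \ge\ \frac{\pi}{2|\rho_0|}.
$$
\end{theorem}

An effective result of the same kind is Theorem \ref{th:effective} below. When the series in \eqref{S} converges, the values of the remainder on the sequence can be prescribed freely.

\begin{theorem}\label{th:hide}
Let $(x_n)$ satisfy \eqref{L}, and let $\sum_n(n\log x_n)^{-1}<\infty$. Let $1/2<\beta_0\le\alpha<\alpha+\ve<1$ and $\gamma_0\in\RR$, and let $y_n=O(x_n^\alpha)$ be real numbers. Then there is a system $\PP$ with the following properties.
\begin{itemize}
\item[(i)] Axiom A holds with every $\theta>1/2$.
\item[(ii)] We have $\zeta(\beta_0+i\gamma_0)=0$, $\Theta\le\alpha+\ve$ and $N(1/2,T)=O(T^\ve)$.
\item[(iii)] We have $\pi(x_n)=\li(x_n)+y_n+O(1)$.
\end{itemize}
There is also a system with (i), (ii) and $\vartheta(x_n)=x_n+y_n+O(\log x_n)$.
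\end{theorem}

This applies to $10^n$, $n!$, $e^{\sqrt n}$ and $n^{\log n}$. The choice $y_n=0$ makes a zero off the critical line invisible on the sequence. The choice $y_n=-\sqrt{x_n}$ gives $\pi(x_n)<\li(x_n)$ for all large $n$. In the last assertion, $y_n=0$ gives $\Delta(x_n)=O(\sqrt{x_n})$. Taking $\beta_0>3/4$ there, and using Theorem \ref{th:Beurling}, we obtain a characterization.

\begin{corollary}\label{cor:iff}
For a sequence satisfying \eqref{U} and \eqref{L}, condition \eqref{S} is equivalent to the following property. In every system satisfying Axiom A, every nonreal zero with $\beta_0>(1+\theta)/2$ forces $\Delta(x_n)=\Omega(x_n^{\beta_0})$.
\end{corollary}

One mechanism lies behind both directions. A zero can be hidden at $M$ points of $[X,X^2]$ only by higher zeros, and this raises the real part by about $\log M/\log X$. Real parts are bounded, so these increments must have a finite sum.

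We use several earlier ideas. The combination of Gaussian means with power sums comes from \cite{P80,R88,R23}. The choice of the zero that dominates at a given $x$ is taken from the work of Pintz, see \cite{P17}. Cancelling a pole by infinitely many others goes back to Wolff \cite{W}. Ford, Konyagin and Lamzouri \cite{FKL} showed that a hypothetical infinite family of zeros could make $E(x)$ keep one sign for almost all $x$. To obtain an actual number system we use the factor $G$ of Diamond, Montgomery and Vorhauer \cite{DMV} and the discretization of Broucke and Vindas \cite{BV}.

\section{Some auxiliary lemmas}\label{sec:aux}

\begin{lemma}[Tur\'an's second main theorem]\label{l:Turan}
If $z_1,\dots,z_J$ are complex numbers with $\max|z_j|\ge1$, then there is an integer $\nu\in(J,2J]$ with $|z_1^\nu+\dots+z_J^\nu|\ge e^{-4J}$.
\end{lemma}

This is the case $m=J$ of the lower bound $2\big(J/(8e(m+J))\big)^J$ for the range $m<\nu\le m+J$; see \cite{T84}.

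\begin{lemma}[Broucke--Vindas {\cite[Theorem 1.2]{BV}}]\label{l:BV}
Let $\pi_0$ be a nondecreasing, right continuous and unbounded function with $\pi_0(1)=0$ and $\pi_0(x)\ll x/\log x$. Then there is a system $\PP$ such that $|\pi(x)-\pi_0(x)|\le2$ and, for $x\ge1$ and $t\in\RR$,
$$
\sum_{p\le x}p^{-it}-\int_1^xy^{-it}\,d\pi_0(y)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}} .
$$
\end{lemma}

\section{Auxiliary results on the Beurling $\zeta$ function}\label{sec:zeta}

In Sections \ref{sec:zeta}--\ref{sec:II} the system satisfies Axiom A, a number $b\in(\theta,1)$ is fixed, and $\Z$ is the multiset of zeros with $\beta>b$. We assume that $\Z$ is not empty. Implied constants may depend on the system and on the fixed parameters.

\subsection{The explicit formula}

\begin{lemma}[R\'ev\'esz]\label{l:Revesz}
The number of $\rho\in\Z$ with $|\gamma-t|\le1$ is $O(\log(|t|+3))$. For $x\ge2$ and $T\ge5$,
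$$
\Delta(x)=-\sum_{\rho\in\Z,\ |\gamma|\le T}\frac{x^\rho}{\rho}+O\Big(\Big(\frac xT+x^b\Big)\log^3(xT)\Big).
$$
\end{lemma}

See \cite{R21}, or Section 3 of \cite{R23}. The sum there runs up to a height within $2$ of $T$, over the zeros to the right of a contour lying in $(b+\theta)/2\le\Re s\le b$. By the first assertion, used with $(b+\theta)/2$ in place of $b$, the difference between the two sums is absorbed by the error term.

We treat the two remainder terms together. The letter $D$ stands for $\Delta$ or, provided $b\ge1/2$, for $E$. Put
$$
\phi_\rho(u):=\frac{e^{\rho u}}{\rho}\quad\text{if } D=\Delta,\qquad
\phi_\rho(u):=\int_b^\beta\frac{e^{(\sigma+i\gamma)u}}{\sigma+i\gamma}\,d\sigma\quad\text{if } D=E .
$$
In both cases
\begin{equation}\label{eq:phi}
\phi_\rho(u)\ll e^{\beta u}/|\rho|,\qquad |\phi_\rho'(u)|\le e^{\beta u}\qquad(u\ge0).
\end{equation}
For $U\ge10$ let $\Z_U:=\{\rho\in\Z:|\gamma|\le e^{8U}\}$ and
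$$
f(u)=f_U(u):=-\sum_{\rho\in\Z_U}\phi_\rho(u).
$$
This finite sum is real, since the zeros are symmetric about the real axis.

\begin{lemma}\label{l:finite}
For $1\le u\le8U+2$ we have $D(e^u)=f_U(u)+O(e^{bu}U^3)$.
\end{lemma}

\begin{proof}
For $D=\Delta$ this is Lemma \ref{l:Revesz}. Let $D=E$. Since $\sum_{\Z_U}|b+i\gamma|^{-1}\ll U^2$, for $1\le v\le u$ we have
$$
\Delta(e^v)=-\sum_{\Z_U}\Big(\frac{e^{\rho v}}{\rho}-\frac{e^{(b+i\gamma)v}}{b+i\gamma}\Big)+O(e^{bv}U^3).
$$
The derivative of the bracket is $v\phi_\rho'(v)$. Also $\pi(x)\le\N(x)\ll x$, so that
$$
E(e^u)=\int_1^u\frac{d\Delta(e^v)}{v}+O(e^{u/2}).
$$
The sum contributes $f(u)-f(1)$, where $f(1)\ll U^2$. The error term contributes $O(e^{bu}U^3)$ by partial integration.
\end{proof}

\subsection{The mean modulus of continuity}

\begin{lemma}\label{l:modulus}
Let $D=\Delta$, and let $\beta^*$ be the largest real part in $\Z_U$. For $0<\delta\le1$ put $\omega_\delta(u):=\max_{|v-u|\le\delta}|f(v)-f(u)|$. Then, for $y\ge1$ and $V_0\ge1$,
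$$
\int_y^{y+1}\omega_\delta(u)\,du\ll e^{\beta^*y}\delta^{1/2}U^3,\qquad
\int_y^{y+1}\Big|\sum_{\rho\in\Z_U,\ |\gamma|>V_0}\phi_\rho(u)\Big|\,du\ll e^{\beta^*y}V_0^{-1/3}.
$$
\end{lemma}

\begin{proof}
Let $V=2^j\le 2e^{8U}$, and let $S$ be the sum of the $\phi_\rho$ over some of the zeros in $\Z_U$ with $V\le|\gamma|+1<2V$. Norms are taken in $L^2[y-1,y+2]$. The integral of $e^{(\rho+\overline{\rho'})u}$ over this interval is $\ll e^{2\beta^*y}/(1+|\gamma-\gamma'|)$. Lemma \ref{l:Revesz} therefore gives
$$
\|S\|\ll e^{\beta^*y}V^{-1/2}\log^{3/2}(2V),\qquad \|S'\|\ll e^{\beta^*y}V^{1/2}\log^{3/2}(2V).
$$
Summation over $V$ proves the second assertion.

If $V\le1/\delta$, use $|S(v)-S(u)|\le\int_{u-\delta}^{u+\delta}|S'|$. The contribution of $S$ to the first integral is then $\ll\delta\|S'\|$. If $V>1/\delta$, use
$$
|S(v)|^2\le|S(u)|^2+2\int_{u-\delta}^{u+\delta}|SS'|,
$$
as in Gallagher's proof of the large sieve. The contribution is then $\ll(\|S\|^2+\delta\|S\|\|S'\|)^{1/2}$. In both cases it is $\ll e^{\beta^*y}\delta^{1/2}U^{3/2}$, and there are $O(U)$ values of $V$.
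\end{proof}

\section{Oscillation along a sequence, Part I\\ The dominant zero and a lower estimate in the mean}\label{sec:I}

{\bf A preview of the proof.} At each scale $U=\log x$ we select a dominant zero, of height at most $e^{h(U)}$. We first show that $h(U)/U$ is summable over dyadic scales. We then show that the remainder has, in the mean, the size predicted by that zero, up to a factor $e^{O(h)}$. In Part II, condition \eqref{S} will give a scale at which the mesh of the sequence is finer than any prescribed power of $e^{-h}$. At that scale the sequence cannot miss the oscillation.

\medskip
Fix $\eta\in(0,1/2]$ and put
$$
\lambda(\rho):=\log(|\rho|+3),\qquad \Psi(u):=\max_{\rho\in\Z}\Big(\beta-\frac{\eta\lambda(\rho)}{u}\Big)\qquad(u>0).
$$
The maximum exists because $\beta\le1$ and only finitely many zeros in $\Z$ have $\lambda(\rho)$ below a given bound. The function $\Psi$ increases to $\Theta$. Choose a zero $\rho(u)$ at which the maximum is attained, and let $L(u):=\lambda(\rho(u))$. For $U\ge10$ write
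$$
\rho_1=\beta_1+i\gamma_1:=\rho(2U),\qquad h=h(U):=L(2U)+L(8U)+\log U .
$$
Note that $\beta_1\ge\Psi(2U)$ and $|\rho_1|+3\le e^h$.

\begin{lemma}\label{l:budget}
If $U_0\ge10$ and $\Psi(U_0)\ge0$, then
\begin{equation}\label{eq:budget}
\sum_{k\ge0}\frac{h(2^kU_0)}{2^kU_0}\le\frac{21}{\eta}.
\end{equation}
Moreover, for every $U\ge10$,
\begin{equation}\label{eq:dominant}
u(\beta-\beta_1)\le\eta\lambda(\rho)+2h\qquad(\rho\in\Z,\ 0<u\le8U).
\end{equation}
\end{lemma}

\begin{proof}
Inserting $\rho(u)$ in the definition of $\Psi(2u)$ gives $\Psi(2u)-\Psi(u)\ge\eta L(u)/(2u)$. By telescoping, $\sum_{k\ge0}L(2^kU_0)/(2^kU_0)\le2/\eta$. Thus the first two terms of $h$ contribute at most $(2+8)\cdot2/\eta$ to the sum in \eqref{eq:budget}. The third term contributes less than $1$.

Next, $u\beta\le\eta\lambda(\rho)+u\Psi(u)\le\eta\lambda(\rho)+u\Psi(8U)$, and
$$
\Psi(8U)\le\Re\rho(8U)\le\Psi(2U)+\frac{\eta L(8U)}{2U}\le\beta_1+\frac{h}{4U}.
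$$
This gives \eqref{eq:dominant}.
\end{proof}

\begin{proposition}\label{p:mean}
For $0<\ve<1$ there is a constant $A$ with the following property. Suppose that $U\ge10$, $U\ge Ah(U)$ and $\beta_1\ge b+\ve$, and put $F(u):=e^{-\beta_1u}f_U(u)$. Then
$$
\int_U^{8U}|F(u)|\,du\ge e^{-Ah}.
$$
If $\Z$ contains no real zero, the same bound holds for the positive part and for the negative part of $F$.
\end{proposition}

\begin{proof}
We shall choose a large constant $A_2$, and then take $A$ large in terms of $A_2$. The implied constants below depend on neither of them.

\emph{The power sum.} We have $\rho_1\in\Z_U$. By Lemma \ref{l:Revesz}, at most $J:=\lceil A_1h\rceil$ zeros in $\Z_U$ satisfy $|\gamma-\gamma_1|\le1$, where $A_1\ge1$ is a constant. Attach to them the numbers
$$
z_\rho:=\exp\Big(A_2(\rho-\rho_1)^2+\frac{2U}{J}(\rho-\rho_1)\Big),
$$
and complete the list to length $J$ with zeros. Since $z_{\rho_1}=1$, Lemma \ref{l:Turan} provides an exponent $\nu$. Put $m:=A_2\nu$ and $M:=2U\nu/J$. Then
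$$
A_2J\le m\le U/100,\qquad 2U\le M\le4U .
$$
For $\rho\in\Z$ and $b\le\sigma\le\beta$ we have
\begin{equation}\label{eq:realpart}
m(\sigma-\beta_1)^2+M(\sigma-\beta_1)\le\eta\lambda(\rho)+2h .
\end{equation}
Indeed, the left side is not positive if $\sigma\le\beta_1$. Otherwise it is at most $5U(\beta-\beta_1)$, and \eqref{eq:dominant} applies.

Consider
$$
S:=\sum_{\rho\in\Z_U}\exp\big(m(\rho-\rho_1)^2+M(\rho-\rho_1)\big).
$$
If $d:=|\gamma-\gamma_1|>1$, then $|\rho|+3\le e^h(1+d)$. By \eqref{eq:realpart} the corresponding term has modulus at most $e^{3h}(1+d)e^{-md^2}$. By Lemma \ref{l:Revesz} these terms add up to $O(e^{4h-m})=O(e^{(4-A_2)J})$. The remaining terms form the sum $\sum z_\rho^\nu$. Hence, for $A_2$ large,
\begin{equation}\label{eq:Slower}
|S|\ge\tfrac12e^{-4J}.
\end{equation}

\emph{The weighted mean.} Let $W(u):=(4\pi m)^{-1/2}\exp(-(u-M)^2/(4m))$. Then $0<W\le1$ and $\int_\RR e^{zu}W(u)\,du=e^{mz^2+Mz}$. Put $k(u):=e^{-\rho_1u}W(u)$ if $D=\Delta$, and $k(u):=ue^{-\rho_1u}W(u)$ if $D=E$. In the first case $\int_\RR k'f=-\int_\RR kf'=S$. In the second case $u\phi_\rho'(u)=e^{\rho u}-e^{(b+i\gamma)u}$, so $\int_\RR k'f$ differs from $S$ by
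$$
\sum_{\Z_U}\exp\big(m(b+i\gamma-\rho_1)^2+M(b+i\gamma-\rho_1)\big)\ll e^{-\ve U}\sum_{\Z}e^{-(\gamma-\gamma_1)^2}\ll he^{-\ve U}.
$$
In both cases, for all real $u$,
$$
k'(u)\ll e^hU(1+|u|)^2e^{-\beta_1u}W(u),\qquad F(u)\ll U^2e^{|u|}.
$$
Outside $[U,8U]$ we have $|u-M|\ge U$, $|u|\le5|u-M|$ and $W(u)\le e^{-25|u-M|}$. This range therefore contributes $O(e^{-U})$ both to $\int k'f$ and to $\int FW$. Since $U\le e^h$, we get
$$
S\ll e^{4h}\int_U^{8U}|F|W\,du+he^{-\ve U}.
$$
For $A$ large, \eqref{eq:Slower} now gives
\begin{equation}\label{eq:FW}
\int_U^{8U}|F|W\,du\gg e^{-8J}.
\end{equation}
As $J\le2A_1h$, the first assertion follows.

\emph{The signs.} Suppose that $\gamma_*:=\min_\Z|\gamma|>0$. Termwise integration and \eqref{eq:realpart} give
$$
\int_\RR FW\,du\ll\sum_{\rho\in\Z}\frac{e^{\eta\lambda(\rho)+2h}}{|\rho|}\,e^{-m\gamma^2}\ll e^{2h-(m-1)\gamma_*^2}.
$$
If $A_2$ and then $A$ are large, it follows that $|\int_U^{8U}FW|$ is at most half of the integral in \eqref{eq:FW}. Each of the two parts of $F$ then carries at least a quarter of that integral.
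\end{proof}

\section{Oscillation along a sequence, Part II\\ From the mean to the sample points}\label{sec:II}

We begin with an effective statement for finite ranges.

\begin{theorem}\label{th:effective}
Assume Axiom A and \eqref{D}, and let $0<\ve<1$. There is a constant $B$ with the following property. Let $\rho_0$ be a zero with $\beta_0\ge b+2\ve$, let $(|\rho_0|+3)^B\le Y<Y'$, and let $\X\subset[Y,Y']$. Suppose that each $u\in[\log Y,\log Y']$ lies within $e^{-w(u)}$ of $\log x$ for some $x\in\X$, where $w$ is nondecreasing, $0\le w(u)\le u$, and
$$
\int_{\log Y}^{\log Y'}\frac{w(u)}{u^2}\,du\ge B .
$$
Then $|D(x)|>x^{\beta_0-\ve}$ for some $x\in\X$. If $\Z$ contains no real zero, this occurs with both signs of $D(x)$.
\end{theorem}

\begin{proof}
Take $\eta:=(1-a)/3$, so that $\sum_\Z|\rho|^{2\eta-1}<\infty$ by \eqref{D}. Let $U_k:=2^k\log Y$. For $B$ large we have $U_0\ge10$ and $\Psi(U_0)\ge\beta_0-\ve/2$.

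The integral of $w(u)/u^2$ over $[U_{k-1},U_k]$ is at most $w(U_k)/U_k$. Its integral over any interval $[v,16v]$ is less than $3$. So the sum of $w(U_k)/U_k$ over those $k$ with $8U_k\le\log Y'$ is at least $B-3$. Comparison with \eqref{eq:budget} gives one such $U=U_k$ with
$$
U\ge w(U)\ge B'h(U),\qquad B':=\eta(B-3)/21 .
$$
At this scale $\beta_1\ge\beta_0-\ve/2$, and Proposition \ref{p:mean} applies if $B$ is large.

Let $u\in[U,8U]$, and choose $x=e^v\in\X$ with $|v-u|\le\delta:=e^{-w(U)}$. By \eqref{eq:phi} and \eqref{eq:dominant},
$$
f(u)-f(v)\ll\sum_\Z e^{\beta u}\min\Big(\frac1{|\rho|},\delta\Big)\le\delta^\eta\sum_\Z e^{\beta u}|\rho|^{\eta-1}\ll\delta^\eta e^{\beta_1u+2h}.
$$
Suppose that $\pm D(x)\le x^{\beta_0-\ve}$ throughout $\X$, for one choice of the sign. Then Lemma \ref{l:finite} gives
$$
\int_U^{8U}\max(\pm F,0)\,du\ll U\big(e^{-\ve U/2}+\delta^\eta e^{2h}\big)\le e^{(1-\ve B'/2)h}+e^{(3-\eta B')h}.
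$$
For $B$ large the integral is therefore less than $\frac12e^{-Ah}$. By Proposition \ref{p:mean} this cannot hold for both signs. If $\Z$ contains no real zero, it cannot hold for either sign.
\end{proof}

From now on put $u_n:=\log x_n$ and $n(u):=\#\{n:u_n\le u\}$. Condition \eqref{U} gives
\begin{equation}\label{eq:mesh}
0\le u-u_{n(u)}\le n(u)^{-c}\qquad\text{for large } u.
\end{equation}
Since $\log n(u)=\sum_{u_n\le u}1/n+O(1)$, we have
\begin{equation}\label{eq:logint}
\eqref{S}\iff\int_{u_1}^\infty\frac{\log n(u)}{u^2}\,du=\infty\iff\sum_k\frac{\log (n(2^k)+1)}{2^k}=\infty .
\end{equation}
If these hold, the integral still diverges when $\log n(u)$ is replaced by $w(u):=\min(c\log n(u),u)$. Indeed, whenever $w(U)=U$, the interval $[U,2U]$ contributes at least $1/2$. Apply Theorem \ref{th:effective} to a zero with $\beta_0$ close to $\Theta$, taking for $Y$ and $Y'$ terms of the sequence. We obtain the following.

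\begin{corollary}\label{cor:Omega}
Assume Axiom A, \eqref{S}, \eqref{U}, and \eqref{D} for some $b\in(\theta,\Theta)$. Then $D(x_n)=\Omega(x_n^\alpha)$ for every $\alpha<\Theta$. If $\Z$ contains no real zero, then $D(x_n)=\Omega_\pm(x_n^\alpha)$.
\end{corollary}

We also note that, by \eqref{eq:logint}, condition \eqref{S} implies
\begin{equation}\label{eq:good}
n(U)^{-c}\le e^{-\sqrt U}\qquad\text{for arbitrarily large } U.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:Beurling}]
Here $D=\Delta$ and $\theta<b<\beta_0$. Suppose that $|\Delta(x_n)|\le Kx_n^{\beta_0}$ for all large $n$. Let $U$ be large and $\delta:=n(U)^{-c}$. By \eqref{eq:mesh} and Lemma \ref{l:finite},
\begin{equation}\label{eq:K}
|f_U(u)|\le(K+o(1))e^{\beta_0u}+\omega_\delta(u)\qquad(U\le u\le8U).
\end{equation}

We first show that $\Theta=\beta_0$. In case (a) this is Corollary \ref{cor:Omega}. In case (b) suppose that $\Theta>\beta_0$, and take $\eta=1/2$ and $U=2^k$. Every $\rho\in\Z_U$ has $\lambda(\rho)\le9U$, and hence $\beta\le\Psi(k^2U)+5/k^2$. Therefore both $\beta^*-\beta_1$ and $h/U$ are at most
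$$
d_k:=\frac{h(U)}{U}+\Psi(k^2U)-\Psi(U)+\frac5{k^2}.
$$
We have $d_k\to0$. We also have $\sum d_k/\log k<\infty$. For the first term this follows from \eqref{eq:budget}. For the middle terms, note that $\Psi$ is increasing and bounded above. Each increment $\Psi(2^{l+1})-\Psi(2^l)$ enters for $O(\log l)$ values of $k$, and all of these have $\log k\asymp\log l$.

On the other hand, the argument for \eqref{eq:logint} turns (b) into
$$
\sum_k\frac{\log n(2^k)}{2^k\log k}=\infty .
$$
So $\log(1/\delta)/(Ud_k)\to\infty$ along a subsequence. Since $\beta_1\to\Theta>\beta_0$, inequality \eqref{eq:K} and Lemma \ref{l:modulus} give
$$
\int_U^{8U}|F|\,du\ll Ue^{(\beta_0-\beta_1)U}+\delta^{1/2}U^4e^{8Ud_k}.
$$
Along the subsequence this is $o(e^{-Ah})$, because $\log U\le h\le Ud_k=o(U)$. This contradicts Proposition \ref{p:mean}.

Thus $\Theta=\beta_0$. Condition \eqref{S} holds in both cases, so we may let $U\to\infty$ through values satisfying \eqref{eq:good}. If $m_0$ is the multiplicity of $\rho_0$, then
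$$
\frac1{7U}\int_U^{8U}f_U(u)e^{-\rho_0u}\,du\longrightarrow-\frac{m_0}{\rho_0}.
$$
Indeed, for any fixed $V_0>|\gamma_0|$ the zeros with $|\gamma|\le V_0$ give this limit, and the others contribute $O(V_0^{-1/3})$ by Lemma \ref{l:modulus}. Multiply by a constant of modulus $1$ which makes the limit positive, and take real parts. Then insert \eqref{eq:K}; the term $\omega_\delta$ contributes $o(1)$ by Lemma \ref{l:modulus}. For a certain real $\varphi$ we get
$$
\frac1{|\rho_0|}\le K\lim_{U\to\infty}\frac1{7U}\int_U^{8U}|\cos(\gamma_0u+\varphi)|\,du=\frac{2K}{\pi}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Riemann}]
The Riemann zeta function has no zero in $(0,1)$. If $\Theta>1/2$, all assertions follow from Corollary \ref{cor:Omega} with $D=E$ and $1/2<b<\Theta$.

Now assume RH. It remains to prove \eqref{eq:Littlewood}. Under RH we have $E(x)=\Delta(x)/\log x+O(\sqrt x/\log x)$, see \cite[Chapter 13]{MV}. So we may work with $D=\Delta$ and $b=1/4$. We use Littlewood's argument, as in \cite[Section 15.2]{MV}, and combine it with Lemma \ref{l:modulus}.

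Take a large $U$ satisfying \eqref{eq:good}, and put $T:=\log U/(\log\log U)^4$. There are $O(T\log^2T)$ zeros with $|\gamma|\le T\log T$, and $T\log^2T\log\log T=o(\log U)$. Dirichlet's approximation theorem therefore gives $\tau\in[2U,2U^2]$ with
$$
|e^{i\gamma\tau}-1|\le2\pi/\log^2T\qquad(|\gamma|\le T\log T).
$$
Let $k(v):=T\max(1-T|v|,0)$. Its Fourier transform at $\gamma$ is $\Phi(\gamma/T)$, where $\Phi(y):=(2\sin(y/2)/y)^2$. Hence
$$
I_\pm:=\int_\RR e^{-u/2}f_\tau(u)\,k\Big(u-\tau\pm\frac2T\Big)du=-\sum_{\rho\in\Z_\tau}\frac{\Phi(\gamma/T)}{\rho}\,e^{i\gamma(\tau\mp2/T)}.
$$
The zeros with $|\gamma|>T\log T$ contribute $O(1)$. Replacing $e^{i\gamma\tau}$ by $1$ and $\rho$ by $i\gamma$ in the other terms also costs $O(1)$. By the Riemann--von Mangoldt formula for the number of zeros,
\begin{align*}
\pm I_\pm&=2\sum_{\gamma>0}\Phi\Big(\frac\gamma T\Big)\frac{\sin(2\gamma/T)}{\gamma}+O(1)\\
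&=\frac{\log T}{\pi}\int_0^\infty\Phi(y)\frac{\sin2y}{y}\,dy+O(1)=\frac12\log T+O(1).
\end{align*}
The last integral equals $\pi/2$ because $\Phi(y)$ is an average of $\cos vy$ over $|v|\le1$.

In $I_\pm$ replace $e^{-u/2}f_\tau(u)$ by $\Delta(x_{n(u)})/\sqrt{x_{n(u)}}$. By \eqref{eq:mesh} and Lemmas \ref{l:finite} and \ref{l:modulus}, the change is $O(Te^{-\sqrt U/2}\tau^3)=o(1)$. So for each sign there is an $n$ with $u_n=\tau+O(1)$ and $\pm\Delta(x_n)\ge\sqrt{x_n}\,(\frac12\log T-O(1))$. Finally, $\log T\sim\log\log U\sim\log\log\log x_n$.
\end{proof}

\section{General remarks on sharpness and an interpolation lemma}\label{sec:interpolation}

We turn to Theorem \ref{th:hide}. The zeros will be added in stages. Stage $j$ corrects the remainder at the points $u_n\in(2^{j-1},2^j]$ and leaves the earlier values essentially unchanged. A pair of zeros $\beta\pm i\gamma$ with large $\gamma$ contributes about $-2e^{\beta u}\sin(\gamma u)/\gamma$ to $\Delta(e^u)$. We cannot choose the coefficient of this term, but only $\beta$ and $\gamma$. So we need interpolation by a sine sum in which the frequencies are the unknowns.

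Fixed point arguments of the following kind are familiar from quadrature with equal weights; see for example \cite{BRV}. What matters here is that the number and the size of the frequencies are polynomial in the number of points.

\begin{lemma}\label{l:interpolation}
Let $H$ be a sufficiently large integer, $K:=H^{15}$ and $T\ge K^5$. Let $v_1,\dots,v_M\in[1,H]$, where $M\le H$, have mutual distances at least $1/H$. Let $s_1,\dots,s_M$ be real continuous functions on $[T/2,3T]$ with
$$
\Big|s_n(\gamma)-\frac T\gamma\sin(\gamma v_n)\Big|\le H^{-6}.
$$
Then for any $t_1,\dots,t_M\in[-1,1]$ there are $\gamma_1,\dots,\gamma_K\in[T/2,3T]$, with mutual distances at least $\sqrt T$, such that
$$
\sum_{k=1}^Ks_n(\gamma_k)=t_n\qquad(1\le n\le M).
$$
\end{lemma}

\begin{proof}
All implied constants are absolute. Choose $\tau_1,\dots,\tau_K$ independently and uniformly in $[T,2T]$, and put
$$
A_n:=\frac1K\sum_k\frac T{\tau_k}\sin(\tau_kv_n),\qquad B_{nl}:=\frac2K\sum_k\cos(\tau_kv_n)\cos(\tau_kv_l).
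$$
The expectations are $O(1/T)$ and $\delta_{nl}+O(H/T)$, and the variances are at most $4/K$. By Chebyshev's inequality, each of the $O(H^2)$ inequalities
$$
|A_n|\le H^{-6},\qquad|B_{nl}-\delta_{nl}|\le H^{-6}
$$
fails with probability $O(H^{-3})$. The probability that two of the $\tau_k$ are closer than $2\sqrt T$ is at most $2K^2/\sqrt T\le2/\sqrt K$. Fix a choice for which none of these events occurs.

For $z$ in the cube $[-H^{-5},H^{-5}]^M$ let
$$
\gamma_k(z):=\tau_k+\frac{2\tau_k}{T}\sum_{l=1}^M\frac{z_l}{v_l}\cos(\tau_kv_l).
$$
Then $|\gamma_k(z)-\tau_k|\le4H^{-4}$, so these numbers have the required range and spacing. Taylor's formula gives
$$
R_n(z):=\frac1K\Big(\sum_ks_n(\gamma_k(z))-t_n\Big)=A_n+\sum_l\frac{v_n}{v_l}B_{nl}z_l+O(H^{-6})=z_n+O(H^{-6}).
$$
Thus the continuous map $z\mapsto z-R(z)$ sends the cube into itself. By Brouwer's theorem it has a fixed point, and there $R(z)=0$.
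\end{proof}

\section{A construction of a prime distribution with given values}\label{sec:construction}

\subsection{The contribution of one pair of zeros}

Following \cite{DMV}, let $\chi$ be the indicator function of $[1,2]$ and put
$$
G(z):=1-\int_1^2e^{-zv}\,dv,\qquad g:=\sum_{m\ge1}\frac{\chi^{*m}}{m},
$$
where $*$ denotes additive convolution. Then $G(0)=0$. For $\Re z>0$ we have $G(z)\ne0$ and
\begin{equation}\label{eq:logG}
\log G(z)=-\int_0^\infty e^{-zv}g(v)\,dv .
\end{equation}

Fix $\iota\in\{0,1\}$. The value $0$ corresponds to $\pi$ and the value $1$ to $\vartheta$. For $\rho=\beta+i\gamma$ with $1/2\le\beta\le1$, and for $\ell\ge1$, define
\begin{gather*}
q(u;\rho,\ell):=\frac2\ell\,e^{\beta u}g\Big(\frac u\ell\Big)\cos\gamma u,\qquad Q(u;\rho,\ell):=\int_0^uv^\iota q(v;\rho,\ell)\,dv,\\
P(u;\beta,\ell):=\frac2\ell\,u^\iota e^{\beta u}g\Big(\frac u\ell\Big).
\end{gather*}
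These functions vanish for $u<\ell$.

\begin{lemma}\label{l:pair}
We have $|q(u)|\le4e^{\beta u}/u$ and $|Q(u)|\le8e^{\beta u}$. Let $\gamma\ge1$. If $u\le3\ell$, then $Q(u)\ll\ell^2e^{3\ell}/\gamma$. If $u\ge3\ell$, then
$$
P(u)\gg\frac{e^{\beta u}}{u},\qquad\frac{\gamma Q(u)}{P(u)}=\sin\gamma u+O\Big(ue^{-\ell/2}+\frac{u^3}{\gamma}\Big).
$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $r:=\sum_m\chi^{*m}$. Since $v\chi^{*m}=m\,(v\chi)*\chi^{*(m-1)}$, we have $r(v)\le vg(v)\le2r(v)$. Also $r=\chi$ on $[0,2]$, and $r(v)=\int_{v-2}^{v-1}r$ for $v>2$. It follows that $r\le1$, that $r$ is continuous and positive on $(2,\infty)$, and that $r(v)\ge\min_{[3,5]}r$ for $v\ge3$. Thus $g(v)\le2/v$ always, and $g(v)\gg1/v$ for $v\ge3$. This proves the first two bounds and the lower bound for $P$.

Write $P=P_1+P_2$, where $P_1$ comes from the term $m=1$ of $g$. The function $P_1$ has supremum and total variation $O(e^{2\beta\ell})$. For $m\ge2$ the function $\chi^{*m}$ is Lipschitz, and its derivatives of orders $0$, $1$ and $2$ are measures of total mass at most $4$. Only the terms with $m\le u$ matter on $[0,u]$. Hence $P_2'$ has variation $O(u^2e^{\beta u})$ there. In $Q(u)=\int_0^uP(v)\cos\gamma v\,dv$, integrate by parts once for $P_1$ and twice for $P_2$. This gives
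$$
\gamma Q(u)=P(u)\sin\gamma u+O\big(e^{2\beta\ell}+u^2e^{\beta u}/\gamma\big),
$$
and the remaining assertions follow.
\end{proof}

\subsection{The choice of the zeros}

Assume the hypotheses of Theorem \ref{th:hide}, and fix an integer $C_1\ge C+1$. Put
$$
H_j:=\big(2^j(n(2^j)+1)\big)^{C_1},\quad K_j:=H_j^{15},\quad\ell_j:=\frac{16\log H_j}{1-\alpha-\ve},\quad T_j:=e^{3\ell_j/\ve}.
$$
Since $\alpha>1/2$ and $\ve<1/2$, we have
\begin{equation}\label{eq:parameters}
H_{j+1}\ge2H_j,\qquad H_j^{16}\le e^{\ell_j/2},\qquad T_j\ge e^{6\ell_j},\qquad T_{j+1}\ge100\,T_j .
\end{equation}
By \eqref{L}, for large $j$ the points $u_n\le2^j$ have mutual distances at least $1/H_j$. By \eqref{eq:logint}, the convergence of our series gives
\begin{equation}\label{eq:convergence}
\sum_j2^{-j}\log T_j<\infty .
\end{equation}
This is the only use of that hypothesis.

Let $j_0$ be large. No implied constant in this subsection depends on $j_0$. Define
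$$
\sigma_{j_0-1}:=\alpha,\qquad\sigma_j:=\sigma_{j-1}+2^{2-j}\log T_j\qquad(j\ge j_0).
$$
By \eqref{eq:convergence} we may assume that $\sigma_j\le\alpha+\ve$ and $3\ell_j\le2^{j-1}$ for all $j\ge j_0$. We also take $j_0$, and a number $\ell_*\ge1$, so large that
\begin{equation}\label{eq:small}
e^{-(1-\alpha)\ell_*}+\sum_{j\ge j_0}H_j^{-1}\le\frac1{16}.
\end{equation}
Put $\rho_0:=\beta_0+i\gamma_0$, $Q_*(u):=Q(u;\rho_0,\ell_*)$ and
$$
a_n:=\int_0^{u_n}v^{\iota-1}(e^v-1)\,dv-\int_2^{x_n}(\log y)^{\iota-1}\,dy-y_n=O(e^{\alpha u_n}).
$$

For $j=j_0,j_0+1,\dots$ we choose numbers $\gamma_{jk}\in[T_j/2,3T_j]$, $1\le k\le K_j$, with mutual distances at least $\sqrt{T_j}$. We require that $Q_j(u):=\sum_kQ(u;\sigma_j+i\gamma_{jk},\ell_j)$ satisfy $Q_j(u_n)=r_{jn}$ for all $u_n\in[3\ell_j,2^j]$, where
$$
r_{jn}:=\begin{cases}0&\text{if }3\ell_j\le u_n\le2^{j-1},\\[2pt] a_n-Q_*(u_n)-\sum_{j_0\le l<j}Q_l(u_n)&\text{if }2^{j-1}<u_n\le2^j.\end{cases}
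$$

To see that this is possible, apply Lemma \ref{l:interpolation} to these points $u_n$, with $H=H_j$, $T=T_j$ and
$$
s_n(\gamma):=\frac{T_j\,Q(u_n;\sigma_j+i\gamma,\ell_j)}{P(u_n;\sigma_j,\ell_j)},\qquad t_n:=\frac{T_j\,r_{jn}}{P(u_n;\sigma_j,\ell_j)} .
$$
By Lemma \ref{l:pair} and \eqref{eq:parameters}, the function $s_n$ differs from $(T_j/\gamma)\sin\gamma u_n$ by $O(H_j^{-15})$. Lemma \ref{l:pair} also gives $r_{jn}\ll K_je^{\sigma_{j-1}u_n}$. Since $r_{jn}=0$ unless $u_n>2^{j-1}$, we obtain
$$
t_n\ll T_jK_j2^j\exp\big(-(\sigma_j-\sigma_{j-1})2^{j-1}\big)=K_j2^j/T_j .
$$
So all hypotheses of Lemma \ref{l:interpolation} hold once $j_0$ is large.

Now let $2^{j-1}<u_n\le2^j$ with $j\ge j_0$, and let $l>j$. If $u_n\ge3\ell_l$, then $Q_l(u_n)=0$ by construction. Otherwise Lemma \ref{l:pair} gives $Q_l(u_n)\ll K_l\ell_l^2e^{3\ell_l}/T_l\ll e^{-\ell_l}$. Consequently, for all large $n$,
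\begin{equation}\label{eq:total}
Q_*(u_n)+\sum_{l\ge j_0}Q_l(u_n)=a_n+O(1).
\end{equation}

\subsection{The distribution function}

Let $\mathcal A$ consist of the pair $(\rho_0,\ell_*)$ and all pairs $(\sigma_j+i\gamma_{jk},\ell_j)$. Define
$$
\pi_0(x):=\int_0^{\log x}\Big(\frac{e^u-1}{u}-\sum_{(\rho,\ell)\in\mathcal A}q(u;\rho,\ell)\Big)du .
$$
The sum is locally finite and vanishes for $u<1$. Its terms vanish for $u<\ell$, and $K_je^{-(1-\alpha-\ve)\ell_j}=1/H_j$. So for $u\ge1$, Lemma \ref{l:pair} and \eqref{eq:small} give
$$
\sum_{\mathcal A}|q(u;\rho,\ell)|\le\frac{e^u}{4u}\le\frac12\cdot\frac{e^u-1}{u}.
$$
Therefore $\pi_0$ is increasing, and $\pi_0(x)\asymp x/\log x$ for $x\ge2$. By \eqref{eq:total},
\begin{equation}\label{eq:values}
\int_1^{x_n}(\log y)^\iota\,d\pi_0(y)=\int_2^{x_n}(\log y)^{\iota-1}\,dy+y_n+O(1).
\end{equation}
Finally, \eqref{eq:logG} shows that for $\Re s>1$
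\begin{equation}\label{eq:Z}
\exp\int_1^\infty x^{-s}\,d\pi_0(x)=\frac{s}{s-1}Z(s),\qquad Z(s):=\prod_{(\rho,\ell)\in\mathcal A}G\big(\ell(s-\rho)\big)G\big(\ell(s-\overline\rho)\big).
\end{equation}

\section{Proof of Theorem \ref{th:hide}}\label{sec:proof}

Let $\PP$ be the system obtained from $\pi_0$ by Lemma \ref{l:BV}. Then $\pi(x)=\pi_0(x)+O(1)$, and partial integration gives $\vartheta(x)=\int_1^x\log y\,d\pi_0(y)+O(\log x)$. So \eqref{eq:values} gives (iii) when $\iota=0$, and the last assertion of the theorem when $\iota=1$. It remains to prove (i) and (ii).

\medskip
\emph{The size of $Z$.} Let $s=\sigma+it$ with $\sigma\ge1/2$. Let $\rho$ be one of our points or its conjugate, and put $z=\ell(s-\rho)$. Then $\Re z\ge-\ell/2$, so
\begin{equation}\label{eq:G}
|G(z)-1|\le e^\ell\min\Big(1,\frac2{|z|}\Big)\le e^\ell\min\Big(1,\frac2{|t-\gamma|}\Big).
\end{equation}
The intervals $|t\mp\gamma_{jk}|<\frac12\sqrt{T_j}$ are pairwise disjoint, so $t$ lies in at most one of them. The corresponding factor is $O(e^{\ell_j})$. The two factors belonging to $\rho_0$ are bounded. For all other factors, \eqref{eq:parameters} shows that the sum of $|G-1|$ is
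$$
\ll\sum_jK_je^{\ell_j}T_j^{-1/2}\ll1 .
$$
Hence the product converges absolutely and locally uniformly in $\sigma\ge1/2$. Moreover $Z(s)\ll(|t|+1)^{1/6}$ there, and for $T\ge1$
\begin{equation}\label{eq:meanZ}
\int_{-T}^T|Z(\sigma+it)|\,dt\ll T+\sum_{T_j\le4T}K_je^{\ell_j}\sqrt{T_j}\ll T .
\end{equation}

\medskip
\emph{The zeta function.} By \eqref{eq:Z} and the Euler product,
$$
\zeta(s)=\frac{s}{s-1}Z(s)e^{R(s)},\qquad R(s):=\int_1^\infty x^{-s}\,d(\pi-\pi_0)(x)+\sum_p\sum_{k\ge2}\frac{p^{-ks}}{k}.
$$
Lemma \ref{l:BV} and partial integration show that $R$ is analytic for $\sigma>1/2$. They also give $R(s)\ll\sqrt{\log(|t|+2)}$ in each strip $\sigma'\le\sigma\le2$ with $\sigma'>1/2$. The residue of $\zeta$ at $1$ is $\kappa:=Z(1)e^{R(1)}>0$.

\medskip
\emph{The zeros.} In $\sigma>1/2$ the zeros of $\zeta$ are those of the factors of $Z$. They include $\rho_0$. They all have real part at most $\alpha+\ve$, since $G$ does not vanish for $\Re z>0$.

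By \eqref{eq:G}, a zero of $G(\ell(s-\rho))$ with $\sigma>1/2$ satisfies $|\ell(s-\rho)|\le2e^\ell$. As $G$ is entire of exponential type, there are $O(e^\ell)$ such zeros. For a factor of stage $j$ they all have $|t|\ge T_j/4$. Therefore
$$
N(1/2,T)\ll1+\sum_{T_j\le4T}K_je^{\ell_j}\ll T^{\ve}.
$$
This proves (ii).

\medskip
\emph{The integers.} We use the standard Perron argument, as in \cite{BV,R23}. Let $\N_1(x):=\int_1^x\N(y)\,dy$, and fix $\sigma'\in(1/2,1)$ and a small $\delta>0$. The pointwise bounds for $Z$ and $R$ allow us to move the line of integration, which gives
$$
\N_1(x)=\frac{\kappa x^2}{2}+\frac1{2\pi i}\int_{(\sigma')}\frac{\zeta(s)x^{s+1}}{s(s+1)}\,ds .
$$
By \eqref{eq:meanZ} we have $\int_{-T}^T|\zeta(\sigma'+it)|\,dt\ll T^{1+\delta}$. On the line $\Re s=\sigma'$,
$$
\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\ll x^{\sigma'}\min\Big(\frac1{|s|},\frac{x}{|s|^2}\Big).
$$
Summing over dyadic ranges of $t$ yields $\N_1(x+1)-\N_1(x)=\kappa x+O(x^{\sigma'+\delta})$. Since $\N$ is nondecreasing,
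$$
\N_1(x)-\N_1(x-1)\le\N(x)\le\N_1(x+1)-\N_1(x).
$$
Thus $\N(x)=\kappa x+O(x^{\sigma'+\delta})$. This proves (i) and completes the proof. \qed

\section{Concluding remarks}\label{sec:conclusion}

For geometric progressions, the only obstacle is that the supremum $\Theta$ may fail to be attained. Suppose that \eqref{D} holds for some $b\in(\theta,\Theta)$, and that there is a zero $\rho_0$ with $\beta_0=\Theta$. Then
$$
x^{-\Theta}\Delta(x)=-\sum_{\beta=\Theta}\frac{x^{i\gamma}}{\rho}+o(1),
$$
and the series converges absolutely. For any $q>1$, the mean value of $\Delta(q^n)q^{-n\rho_0}$ is therefore $-\sum1/\rho$, summed over the zeros with $q^\rho=q^{\rho_0}$. This is not zero, because every $1/\rho$ has positive real part. Hence $\Delta(q^n)=\Omega(q^{n\Theta})$. So the steady increase of the real parts in Section \ref{sec:construction} cannot be avoided.

We have not decided whether $E(10^n)=O(n10^{n/2})$ implies RH for the rational primes. Theorem \ref{th:hide} shows that no proof can rest only on the Euler product, Axiom A with an exponent above $1/2$, a zero-free half-plane and a zero-density estimate. This remains so even if the density estimate is as strong as $O(T^\ve)$. Our examples are not claimed to satisfy a functional equation.

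For zeros with $\theta<\beta_0\le(1+\theta)/2$ the estimate \eqref{D} is not available in general. In that range Theorem \ref{th:Beurling}(b) and Theorem \ref{th:hide} differ by the factor $\log\log\log x_n$. We do not know whether this factor is needed.

\end{document}
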